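\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}{Construction}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}

\title{Approximating $H$-free edge modification is hard for large graphs,\\ but not for the prison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed graph $H$, the problems $H$-free Edge Deletion, Completion, and Editing ask for the fewest edge changes of the permitted kind that leave the input graph without an induced copy of $H$. Belova and Bliznets conjectured that, unless P${}={}$NP, none of them has a $\poly(\OPT)$-approximation when $H$ has at least five vertices, at least two edges, and at least two non-edges. We show that the conjecture is false, and that it holds for all but finitely many $H$. If such an $H$ has at least 15 vertices, then for each of the three problems and every $\varepsilon>0$ it is NP-hard to distinguish $\OPT\le n^{\varepsilon}$ from $\OPT\ge n^{1-\varepsilon}$. On the other hand, if $H$ is the prison ($K_5$ without two edges that share a vertex), then a deletion set or an editing set of size $O(\OPT^4)$ can be found in polynomial time. The reductions also determine the complexity of recognizing partitioned probe $H$-free graphs for every $H$ with at least 15 vertices.
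\end{abstract}

\section{Introduction}

Many graph classes are described by the induced subgraphs that they exclude. In the simplest case a single graph $H$ is excluded, and the members of the class are called $H$-free. Cluster graphs, cographs, and claw-free graphs all arise in this way.

An edge modification problem measures how far an input graph is from such a class. One may be allowed to delete edges, to add edges, or to do both, which gives \textsc{$H$-free Edge Deletion}, \textsc{Completion}, and \textsc{Editing}. The exact complexity of these problems is known for every $H$~\cite{ASS}, and all of them are fixed-parameter tractable~\cite{Cai}. Polynomial kernels have been ruled out for many graphs $H$~\cite{CC,MS}. A notable exception is the \emph{prison}, the graph obtained from $K_5$ by removing two edges that share a vertex. Bel Houari-Durand, Eiben, and Wahlstr\"om~\cite{BEW} gave a polynomial kernel for its deletion problem.

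The study of approximation for general $H$ was started by Bliznets, Cygan, Komosa, and Pilipczuk~\cite{BCKP}. A \emph{$\poly(\OPT)$-approximation} is a polynomial-time algorithm that returns a solution whose size is bounded by a fixed polynomial in the optimum. They proved that, unless P${}={}$NP, deletion and completion have no such algorithm when $H$ is 3-connected and has at least two non-edges. They also treated paths and cycles, and related the complete graph minus an edge to \textsc{Min Horn Deletion}. Belova and Bliznets~\cite{BB} then conjectured a classification of all graphs with at least five vertices. Its inapproximability part can be paraphrased as follows.

\begin{conjecture}[\cite{BB}]
If $H$ has at least five vertices, at least two edges, and at least two non-edges, then none of the three problems has a $\poly(\OPT)$-approximation, unless P${}={}$NP.
\end{conjecture}

They showed that it would suffice to prove their conjecture for a finite set of graphs. This reduction is conditional on the hardness of the graphs in that set. To our knowledge, no unconditional result covering all large $H$ was known. We prove one, and we show that the conjecture as stated is false.

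\begin{theorem}\label{thm:main}
Let $H$ have at least 15 vertices, at least two edges, and at least two non-edges, and let $\varepsilon>0$. For each of \textsc{$H$-free Edge Deletion}, \textsc{Completion}, and \textsc{Editing}, it is NP-hard to distinguish $n$-vertex inputs with $\OPT\le n^{\varepsilon}$ from those with $\OPT\ge n^{1-\varepsilon}$. In particular, unless P${}={}$NP, none of them has a $\poly(\OPT)$-approximation.
\end{theorem}

\begin{theorem}\label{thm:prison}
For \textsc{Prison-free Edge Deletion} and \textsc{Prison-free Edge Editing}, a solution of size $O(\OPT^4)$ can be found in polynomial time.
\end{theorem}

The prison has five vertices, eight edges, and two non-edges. Its complement is $P_3+2K_1$, so Theorem~\ref{thm:prison} also applies to $(P_3+2K_1)$-free completion. Thus, unless P${}={}$NP, the conjecture fails for each of the three problems.

Our reductions follow the method that Antony, Pal, Sandeep, and Subashini~\cite{APSS} developed for Subgraph Complementation. They replace a vertex of a gadget by a set of vertices that no solution can use up, so that an untouched representative always survives. Unwanted copies of $H$ are excluded in one of two ways. If $H$ or its complement is highly connected, a copy cannot straddle two gadgets. If $H$ is a star-like tree, the sets are chosen to be cliques, each of which can supply at most one leaf. We adapt both arguments to edge modification, and prove that together they cover every graph in Theorem~\ref{thm:main}. The protection of a vertex pair by many attached copies of $H$ is taken from~\cite{CC,BCKP}. The algorithm relies on the structure of prison-free graphs found in~\cite{BEW}.

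\section{Preliminaries}

\textbf{Graphs.} All graphs are finite and simple. The complement of $G$ is $\overline G$, the subgraph induced by $X$ is $G[X]$, the neighborhood of $v$ is $N(v)$, and the size of a largest independent set is $\alpha(G)$. A \emph{pair} is a set of two vertices, and to \emph{flip} a pair is to change its adjacency. Throughout, $h=|V(H)|$. We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item $K_{p,q}$ is 3-connected for $p,q\ge3$. A graph stays 3-connected if we add edges, or a vertex with at least three neighbors.
\item A 3-connected graph with at least six vertices has three pairwise disjoint edges.
\item If a 3-connected graph has a tree decomposition in which adjacent bags share at most two vertices, then one bag contains all the vertices.
\end{enumerate}

\textbf{Boolean satisfiability problems.} In \textsc{Monotone NAE 3-SAT}, each clause consists of three distinct variables, and an assignment is satisfying if every clause has both a true and a false variable. This problem is NP-complete~\cite{Sch}. The \emph{incidence graph} of a CNF formula joins each clause to the variables occurring in it.

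\begin{proposition}[folklore]\label{pro:girth}
For every fixed $g$, satisfiability is NP-complete for CNF formulas in which each clause has two or three literals of distinct variables and the incidence graph has girth greater than $g$.
\end{proposition}
\begin{proof}
Start from \textsc{3-SAT}. Replace each occurrence of a literal $\ell$ by a new variable $y_1$, and add the implications $y_1\to y_2\to\dots\to y_g\to\ell$ as clauses, using new variables for each occurrence. This preserves satisfiability and turns every edge of the incidence graph into a path of length $2g+1$.
\end{proof}

\textbf{Confined reductions.} The following notion lets us treat the three problems at once.

\begin{mdframed}
A \textbf{confined reduction for $H$} takes an instance $\Phi$ of a fixed NP-complete problem and an integer $N\ge1$ in unary. In polynomial time it outputs a graph $G$ and a set $U\subseteq V(G)$, with $|U|\le q$ and $N\le|V(G)|\le qN$, where $q$ is a fixed polynomial in $|\Phi|$. Moreover:
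\begin{itemize}
\item if $\Phi$ is a yes-instance, then $G$ can be made $H$-free by flipping pairs inside $U$;
\item if $\Phi$ is a no-instance, then every $H$-free graph on $V(G)$ differs from $G$ in at least $N$ pairs that are not inside $U$.
\end{itemize}
\end{mdframed}

Neither condition depends on $G[U]$, so we may choose this subgraph freely.

\begin{observation}\label{obs:confined}
If $H$ has a confined reduction, then so does $\overline H$, and the conclusion of Theorem~\ref{thm:main} holds for $H$.
\end{observation}
\begin{proof}
For the first statement, output $\overline G$ instead of $G$. For the second, take $N=q^{\lceil2/\varepsilon\rceil}$ and let $n=|V(G)|$. Make $U$ a clique for deletion, and an independent set for completion and editing. A yes-instance gives $\OPT\le q^2\le n^{\varepsilon}$, and a no-instance gives $\OPT\ge N\ge (qN)^{1-\varepsilon}\ge n^{1-\varepsilon}$. If $\varepsilon$ is small and $n$ is large, a $\poly(\OPT)$-approximation tells these cases apart.
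\end{proof}

\section{Reductions for general graphs}

We give two confined reductions. The first applies when more than about half of $H$ forms a 3-connected graph with two non-edges. The second applies to graphs that resemble a star. In the last subsection we combine them to prove Theorem~\ref{thm:main}.

\subsection{Graphs with a large 3-connected subgraph}

Call a set $B\subseteq V(H)$ \emph{dominant} if $|B|\ge\max\{6,(h+3)/2\}$ and $H[B]$ is 3-connected and has at least two non-edges. No assumption is made on the rest of $H$.

\begin{theorem}\label{thm:dominant}
Every graph $H$ with a dominant set has a confined reduction.
\end{theorem}

Fix an inclusion-maximal dominant set $B$. Then no proper superset of $B$ induces a 3-connected graph. The next lemma shows that suitable flips inside $B$ destroy $H[B]$ without creating another copy of it.

\begin{lemma}\label{lem:flip}
Let $H^*$ be obtained from $H$ by flipping a nonempty set of pairs inside $B$, which are either all edges or all non-edges. Then $H^*$ has no induced subgraph isomorphic to $H[B]$.
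\end{lemma}
\begin{proof}
Suppose that $H^*[X]$ is isomorphic to $H[B]$. Then $|X\cap B|\ge2|B|-h\ge3$. We claim that $H[B\cup X]$ is 3-connected. Let $S$ be a set of at most two vertices. The graph $H[B\setminus S]$ is connected. Every vertex of $X\setminus(B\cup S)$ has a path in $H^*[X\setminus S]$ to the nonempty set $(X\cap B)\setminus S$. Up to its first vertex in $B$, this path uses no flipped pair, and hence is a path in $H$. This proves the claim.

By maximality, $X\subseteq B$, and so $X=B$. But $H^*[B]$ and $H[B]$ have different numbers of edges, a contradiction.
\end{proof}

\begin{construction}\label{con:dominant}
Let $\Phi$ be a formula as in Proposition~\ref{pro:girth}, with $g=4h+1$, and let $N\ge1$.
\begin{itemize}
\item For each variable $x$, take a new copy of $H$ as its gadget. Name two non-edges inside its copy of $B$ as $p(x)$ and $p(\overline x)$. These are the \emph{literal pairs}.
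\item For each clause with $j\in\{2,3\}$ literals, take a copy of $H$ as its gadget. Using (F2), choose $j$ disjoint edges inside its copy of $B$, and identify them with the pairs $p(\ell)$ for the literals $\ell$ of the clause. The other vertices of the gadget are new.
\item Let $U$ be the set of vertices introduced so far. A pair that lies inside a gadget and is not a literal pair is called \emph{fixed}, and has the same adjacency as in $H$. Pairs that lie in no gadget are non-edges, and literal pairs are arbitrary.
\item For each fixed pair $uv$, add $N$ copies of $H$, called \emph{enforcers}. In each of them, identify $uv$ with a pair inside $B$ whose adjacency in $H$ is opposite to that of $uv$. The pair $uv$ keeps its adjacency, and all other vertices of the enforcer are new.
\end{itemize}
The resulting graph is $G$.
\end{construction}

By the girth condition, two gadgets share at most one vertex or exactly a literal pair, so the fixed pairs are well defined. A literal pair is meant to be an edge when its literal is false. The variable gadget requires one of its two literals to be false, and the clause gadget prevents all its literals from being false.

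\begin{lemma}\label{lem:dom-yes}
If $\Phi$ is satisfiable, then $G$ can be made $H$-free by flipping pairs inside $U$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment, and let $G'$ be obtained by making $p(\ell)$ an edge exactly when $\ell$ is false. Every gadget and every enforcer now induces a graph $H^*$ as in Lemma~\ref{lem:flip}. Suppose that $G'$ contains an induced $H$, and let $X$ be the image of $B$ in it. By Lemma~\ref{lem:flip}, it suffices to show that $X$ lies in one gadget or one enforcer.

The new vertices of an enforcer are separated from the rest of $G'$ by two vertices. Hence, if $X$ contains such a vertex, then $X$ lies in that enforcer. Assume therefore that $X\subseteq U$.

View the gadgets as the nodes of the incidence graph. The \emph{home} of a vertex of $U$ is its variable gadget if it has one, and its clause gadget otherwise. Every gadget containing a vertex is equal or adjacent to its home, so adjacent vertices have homes at distance at most two. Since $G'[X]$ is connected, all gadgets meeting $X$ lie in a ball of radius $2h$. By the girth condition, this ball induces a tree. The intersections of $X$ with the gadgets of this tree form a tree decomposition of $G'[X]$ in which adjacent bags share at most two vertices. By (F3), $X$ lies in one gadget.
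\end{proof}

\begin{lemma}\label{lem:dom-no}
If an $H$-free graph $G'$ differs from $G$ in fewer than $N$ pairs not inside $U$, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
For each fixed pair $uv$, at least one of its $N$ enforcers has no flipped pair other than possibly $uv$. Then $uv$ is not flipped either, since otherwise that enforcer would induce $H$. As no gadget induces $H$ in $G'$, at least one of $p(x),p(\overline x)$ is an edge for every variable $x$, and every clause has a literal $\ell$ for which $p(\ell)$ is a non-edge. Declare $\ell$ true whenever $p(\ell)$ is a non-edge. This is consistent, and it satisfies every clause.
\end{proof}

The size bounds are immediate, so Lemmas~\ref{lem:dom-yes} and~\ref{lem:dom-no} prove Theorem~\ref{thm:dominant}.

\subsection{Near-stars}

A graph $H$ is a \emph{near-star} if its vertices can be partitioned into a set $Z$ of one or two \emph{centers} and a set $J$, such that $H[J]$ has at most one edge and each center has at most two non-neighbors in $J$. Examples are $K_{1,t}$ and $K_{2,t}$. Connectivity gives no control over copies of such graphs, so we bound the independent sets in neighborhoods instead.

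\begin{theorem}\label{thm:nearstar}
Every near-star $H$ with at least 15 vertices has a confined reduction.
\end{theorem}

Let $I$ be the set of vertices of $J$ that are isolated in $H[J]$ and adjacent to all centers. Then $|I|\ge|J|-2-2|Z|\ge7$. Fix distinct vertices $a,b,c,\ell_1,\ell_2,m\in I$. For a center $z$, let $J_z=N(z)\cap J$ and $s(z)=\alpha(H[J_z])$, so that $s(z)\ge7$. Removing $j$ vertices of $I$ from $J_z$ lowers this independence number by exactly $j$. Name the centers $z_1$ and, if there are two, $z_2$, so that $s(z_1)\ge s(z_2)$. Put $s=s(z_1)$.

\begin{construction}\label{con:nearstar}
Let $\Phi$ be an instance of \textsc{Monotone NAE 3-SAT}, and let $N\ge1$. The set $U$ consists of three \emph{constants} $r_0,r_1,r_2$, and three \emph{ordinary} vertices $x_0,x_1,x_2$ for each variable $x$. Their indices are taken modulo 3. Let $\mathcal T$ consist of the triples
\[
\{x_i,r_i,r_{i+1}\}\quad\text{and}\quad\{x_i,x_{i+1},r_{i+1}\}
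\]
for all variables $x$ and all $i$, together with the triple $\{x_0,x'_1,x''_2\}$ for each clause $(x,x',x'')$.

A \emph{gadget} is a copy of $H$ in which some vertices are identified with vertices of $U$ and the others are new. Its pairs with at least one new end have the same adjacency as in $H$. The \emph{role} of a vertex in a gadget is the vertex of $H$ that it copies. Add $N$ gadgets for each of the following choices.
\begin{description}
\item[Type 1.] For each triple of $\mathcal T$, the roles $a,b,c$ are played by its three vertices.
\item[Type 2.] For each ordinary vertex $v$ and any two other vertices $u,u'\in U$, the roles $z_1,a,b$ are played by $v,u,u'$.
\item[Type 3.] For any two constants $r,r'$, the roles $z_1,a$ are played by $r,r'$.
\end{description}
For $w\in J$, let $K_w$ be the set of all new vertices of role $w$, over all gadgets. For each center $z_i$, put the new vertices of role $z_i$ into $K_{\ell_i}$ as well. To obtain $G$, add the following edges.
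\begin{itemize}
\item Make each $K_w$ a clique. If $H[J]$ has an edge $ww'$, make $K_w\cup K_{w'}$ a clique.
\item Join the vertex of role $m$ in each gadget of type 3 to all ordinary vertices.
\end{itemize}
\end{construction}

The added edges change no pair inside a gadget, because $\ell_i$ is adjacent to $z_i$ in $H$ and gadgets of type 3 have no ordinary vertices. Their purpose is to let a vertex of $U$ belong to many gadgets without acquiring a large independent set of neighbors. Indeed, for $W\subseteq J$,
\begin{equation}\label{eq:cover}
\text{an independent set in }\textstyle\bigcup_{w\in W}K_w\text{ has at most }\alpha(H[W])\text{ vertices.}
\end{equation}

\begin{lemma}\label{lem:star-yes}
If $\Phi$ is satisfiable, then $G$ can be made $H$-free by flipping pairs inside $U$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Give $r_i$ the color $i$. Give $x_i$ the color $i$ if $x$ is true, and $i+1$ otherwise. The three vertices of a clause triple have distinct colors only if the colors are $(0,1,2)$ or $(1,2,0)$, that is, only if the three variables are equal. It follows that every triple of $\mathcal T$ has two vertices of the same color.

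Let $G'$ be obtained by making two vertices of $U$ adjacent exactly when they have the same color. Let $\sigma(v)$ be the size of a largest independent set among the neighbors of $v$ in $G'$.

\smallskip
\emph{Claim 1: If $v$ is new and has a role in $J$, then $\sigma(v)\le6$.}

The neighbors of $v$ lie in one clique of new vertices, among the at most two centers of its gadget, and in the three color classes of $U$, which are cliques.

\smallskip
\emph{Claim 2: If $v\in U$, then $\sigma(v)\le s-1$.}

Let $v$ be ordinary. Its new neighbors are centers of gadgets, vertices of role $m$, and vertices of gadgets of type 2 in which $v$ has role $z_1$. They all lie in the sets $K_w$ with $w\in J_{z_1}\setminus\{a,b\}$. By~\eqref{eq:cover}, they contribute at most $s-2$ vertices to an independent set. The neighbors of $v$ in $U$ form a clique and contribute at most one more.

Let $v$ be a constant. Its new neighbors lie in the sets $K_w$ with $w\in J_{z_1}\setminus\{a\}$. Its neighbors in $K_m$ come from gadgets of type 3, so they form a clique together with its neighbors in $U$, all of which are ordinary. Thus the count in~\eqref{eq:cover} still applies, and gives $s-1$.

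\smallskip
\emph{Claim 3: If $v$ is new and has role $z_i$, then $\sigma(v)\le s(z_i)$. The inequality is strict if the gadget of $v$ has type 1.}

Let $S$ be an independent set of neighbors of $v$. It has at most one vertex in $K_{\ell_i}$, and all its other vertices are in the gadget of $v$. Suppose first that $S$ contains the other center $v'$ of this gadget. At most four vertices of the gadget with roles in $J$ are non-adjacent to $v'$: two because of $H$, and those of roles $a,b$ if $v'\in U$. Hence $|S|\le6<s(z_i)$.

Otherwise the roles of the vertices of $S\setminus K_{\ell_i}$ form an independent set in $H[J_{z_i}\setminus\{\ell_i\}]$, so $|S|\le s(z_i)$. In a gadget of type 1, two of the vertices of roles $a,b,c$ are adjacent in $G'$, so $|S|\le s(z_i)-1$.

\smallskip
Call a vertex \emph{special} if it has role $z_2$ in a gadget of type 2 or 3. A new vertex of role $z_1$ occurs only in type 1. So the claims show that $\sigma(v)\le s-1$ for every non-special vertex, and $\sigma(v)\le s(z_2)$ for every special vertex.

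Suppose that $G'$ contains an induced $H$. The image $v$ of $z_1$ has $\sigma(v)\ge s$. Hence $v$ is special, $H$ has two centers, and $s(z_2)=s$. Then the image $v'$ of $z_2$ also has $\sigma(v')\ge s$ and is special. The vertices $v$ and $v'$ belong to different gadgets, so each of their common neighbors lies in $K_{\ell_2}$ or in $U$. An independent set of common neighbors therefore has at most four vertices. But the image of $I$ is such a set of size at least seven, a contradiction.
\end{proof}

\begin{lemma}\label{lem:star-no}
If an $H$-free graph $G'$ differs from $G$ in fewer than $N$ pairs not inside $U$, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
The $N$ gadgets added for one choice share only vertices of $U$. So one of them has no flipped pair outside $U$, and it does not induce $H$. The three types yield the following properties of $G'[U]$.
\begin{enumerate}[label=(\arabic*)]
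\item Every triple of $\mathcal T$ contains an edge.
\item The neighbors of an ordinary vertex form a clique.
\item The constants are pairwise non-adjacent.
\end{enumerate}
By (1) and (3), the vertex $x_i$ is adjacent to $r_i$ or $r_{i+1}$. By (2) and (3), it is adjacent to only one constant. Color it with the index of that constant, and color $r_i$ with $i$. By (2), adjacent vertices of $U$ have the same color. So every triple of $\mathcal T$ has two vertices of the same color.

If $x_i$ has color $i$, then the triple $\{x_i,x_{i+1},r_{i+1}\}$ forces $x_{i+1}$ to have color $i+1$. Hence either every $x_i$ has color $i$, or every $x_i$ has color $i+1$. Declare $x$ true in the first case and false in the second. If the three variables of a clause were equal, its triple would have three distinct colors. Thus the assignment satisfies $\Phi$.
\end{proof}

There are $O(N|U|^3)$ gadgets, so Lemmas~\ref{lem:star-yes} and~\ref{lem:star-no} prove Theorem~\ref{thm:nearstar}.

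\subsection{Combining the reductions}

It remains to show that one of the two reductions always applies, possibly after complementation. The following lemma is a simple relative of the results of Bollob\'as and Gy\'arf\'as~\cite{BG} on highly connected monochromatic subgraphs.

\begin{lemma}\label{lem:peel}
Let $h\ge15$. Then $H$ has a 3-connected induced subgraph with at least $h-2$ vertices, or $\overline H$ has one with at least $h-6$ vertices.
\end{lemma}
\begin{proof}
We delete vertices from $H$ in rounds, for as long as at most two have been deleted. If the current graph is 3-connected, the first outcome holds. Otherwise its vertices can be partitioned into sets $S,A,C$ with $|S|\le2$ and $1\le|A|\le|C|$, and with no edges between $A$ and $C$. If $|A|\ge3$, then $\overline H[A\cup C]$ is 3-connected by (F1) and has at least $h-4$ vertices. If $|A|\le2$, we delete $A$.

If the process does not stop in one of these ways, then after at most three rounds the set $D$ of deleted vertices has size three or four. The neighbors of $D$ outside $D$ lie in the sets $S$, so there are at most six of them. The remaining vertices outside $D$, of which there are at least five, are adjacent to all of $D$ in $\overline H$. By (F1), the second outcome holds.
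\end{proof}

\begin{lemma}\label{lem:structure}
Let $H$ have at least 15 vertices, at least two edges, and at least two non-edges. Then one of $H$ and $\overline H$ has a dominant set or is a near-star.
\end{lemma}
\begin{proof}
Note that $h-6\ge\max\{6,(h+3)/2\}$. Apply Lemma~\ref{lem:peel} to both $H$ and $\overline H$.

Suppose that the first outcome holds for one of them, say $H$. Let $B$ be a maximal set of at least $h-2$ vertices such that $H[B]$ is 3-connected. If $H[B]$ has two non-edges, then $B$ is dominant. Otherwise $B\ne V(H)$, and by (F1) each of the one or two vertices outside $B$ has at most two neighbors in $B$. Then $\overline H$ is a near-star with $J=B$.

In the remaining case there are sets $B,B'$ of at least $h-6$ vertices each, such that $H[B]$ and $\overline H[B']$ are 3-connected. They share at least $h-12\ge3$ vertices. Three common vertices span two non-edges of $H$ or two non-edges of $\overline H$. Hence $B$ is dominant in $H$, or $B'$ is dominant in $\overline H$.
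\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:structure} and Theorems~\ref{thm:dominant} and~\ref{thm:nearstar}, one of $H$ and $\overline H$ has a confined reduction. Apply Observation~\ref{obs:confined}.
\end{proof}

In the \emph{partitioned probe} problem, we are given a graph and an independent set $U$, and ask whether adding edges inside $U$ can make the graph $H$-free. For paths, its complexity was determined by de Figueiredo and Spirkl~\cite{FS}.

\begin{corollary}
Let $H$ have at least 15 vertices. The partitioned probe problem for $H$-free graphs is NP-complete if $H$ has at least two edges and at least two non-edges, and is solvable in polynomial time otherwise.
\end{corollary}
\begin{proof}
For hardness, use the confined reduction with $N=1$ and with $U$ independent. The polynomial cases follow from a standard forcing argument. If $H$ has at most one non-edge, then each induced copy of $H$ either cannot be destroyed or forces one edge to be added. If $H$ has at most one edge, make $U$ a clique and delete forced edges instead.
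\end{proof}

\section{Polynomial-time algorithm}

In this section we prove Theorem~\ref{thm:prison}. A \emph{cell} of a graph is an inclusion-maximal vertex set that induces a complete multipartite graph with at least four parts. Part (i) of the next proposition is the structure theorem of~\cite{BEW}. We include a proof for completeness.

\begin{proposition}[\cite{BEW}]\label{pro:cells}
The following hold in every prison-free graph.
\begin{enumerate}[label=(\roman*)]
\item A vertex outside a cell has neighbors in at most one part of the cell.
\item Every edge lies in at most one cell.
\item Five vertices that contain a prison as a (not necessarily induced) subgraph lie in one cell.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $F$ be a cell, and suppose that $v\notin F$ has neighbors in two parts. We cannot choose two neighbors and two non-neighbors of $v$ from four distinct parts, since with $v$ they would induce a prison. Hence at most one part contains no neighbor of $v$.

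If there is such a part $P$, then for the same reason $v$ has no non-neighbor in $F\setminus P$, and $v$ can be added to $P$. Otherwise, all non-neighbors of $v$ in $F$ lie in a single part. A neighbor and a non-neighbor from this part, one vertex from each of two other parts, and $v$ would induce a prison. So $v$ is adjacent to all of $F$ and forms a new part. Both cases contradict maximality.

(ii) Suppose that an edge $uv$ lies in cells $F$ and $F'$. By (i), $F$ contains all common neighbors of $u$ and $v$, and hence all parts of $F'$ other than those of $u$ and $v$. These parts span an edge, whose common neighbors include the rest of $F'$. So $F'\subseteq F$, and $F'=F$.

(iii) The $K_4$ of the prison lies in a cell, and the fifth vertex has neighbors in two of its parts.
\end{proof}

The algorithm is given a guess $k\ge1$ for the optimum. It first recognizes those cells of an optimal solution that would be expensive to destroy, and keeps them complete multipartite from then on. All other prisons are removed greedily. The damage caused by this greedy step stays inside a few cells, because cells share no edges.

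For a triangle $Q$ of $G$, let $X(Q)$ be the set of vertices with at least two neighbors in $Q$.

\begin{mdframed}
\textbf{Algorithm for prison-free modification}\\
Input: A graph $G$ and an integer $k\ge1$.
\begin{description}
\item[Step 1.] Group the triangles $Q$ of $G$ that lie in a $K_4$ according to the set $X(Q)$. In each group, choose a maximal family of vertex-disjoint triangles. If this family has more than $2k$ members, \emph{accept} the corresponding set $X(Q)$.
\item[Step 2.] For each accepted set $X$ and each $v\in X$, let $M(v)=X\setminus N(v)$, computed in $G$. Whenever $|M(v)|>5k$, declare $\{u\in X:|M(u)\cap M(v)|>2k\}$ to be a \emph{big part} of $X$. Let $X^\circ$ consist of the vertices of $X$ in no big part of $X$. Make each big part independent and adjacent to the rest of $X$, and \emph{freeze} all these pairs.
\item[Step 3.] Repeat the following round.
\begin{enumerate}[label=(\alph*)]
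\item If three vertices of some $X^\circ$ span exactly one edge, delete this edge.
\item Otherwise, if the current graph has an induced prison, choose one and delete all its edges that are not frozen. If there are no such edges, abort.
\item Otherwise, return the current graph.
\end{enumerate}
\end{description}
\end{mdframed}

The algorithm runs in polynomial time, and any graph that it returns is prison-free. For the next three lemmas, assume that a prison-free graph $G^*$ on $V(G)$ differs from $G$ in at most $k$ pairs. Cells and their parts always refer to $G^*$.

\begin{lemma}\label{lem:accept}
Every accepted set is a cell. A cell that is not accepted has at most $8k$ vertices outside its two largest parts.
\end{lemma}
\begin{proof}
Call a vertex \emph{clean} if it has the same neighbors in $G$ and $G^*$. At most $2k$ vertices are not clean. A triangle $Q$ of clean vertices lies in a $K_4$ of $G$ if and only if it lies in a cell $F$. In this case $X(Q)=F$, by Proposition~\ref{pro:cells}(i). Among $2k+1$ disjoint triangles one is clean, which proves the first statement.

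Now let $F$ be a cell that is not accepted. Remove from $F$ the vertices that are not clean, and the at most $6k$ vertices of the family chosen in the group of $F$. If the remaining vertices met three parts of $F$, they would contain a clean triangle extending that family. So they lie in two parts.
\end{proof}

\begin{lemma}\label{lem:big}
Every big part of an accepted cell $X$ is a part of $X$, and every other part of $X$ has at most $6k$ vertices. Consequently, Step 2 flips only pairs on which $G$ and $G^*$ differ, and every frozen pair has the same adjacency as in $G^*$.
\end{lemma}
\begin{proof}
Let $P(v)$ be the part of $X$ containing $v$. The sets $M(v)$ and $P(v)$ differ in at most $k$ vertices. Suppose that $|M(v)|>5k$, so that $|P(v)|>4k$. If $u\in P(v)$, then $|M(u)\cap M(v)|\ge|P(v)|-2k>2k$. If $u\notin P(v)$, then $P(u)$ and $P(v)$ are disjoint, and $|M(u)\cap M(v)|\le2k$. So the declared set is $P(v)$. Finally, if $|M(v)|\le5k$, then $|P(v)|\le6k$.
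\end{proof}

\begin{lemma}\label{lem:greedy}
Step 3 does not abort, and it deletes $O(k^4)$ edges.
\end{lemma}
\begin{proof}
Call an edge of the current graph \emph{foreign} if it is not an edge of $G^*$. Call an edge of $G^*$ \emph{missing} if it is not in the current graph. After Step 2 there are at most $k$ foreign or missing edges, and none of them is frozen. A frozen edge is an edge of $G^*$ that lies in an accepted cell and has an end in a big part of that cell. By Proposition~\ref{pro:cells}(ii), it lies in no set $X^\circ$. Hence frozen edges are never deleted.

We bound three kinds of rounds separately.

\smallskip
\emph{Rounds (b) in which the prison has a foreign edge.} Such a round deletes that edge, so there are at most $k$ of them. Call an edge of $G^*$ a \emph{seed} if it is missing after Step 2 or is deleted in one of these rounds. A prison has eight edges, so there are at most $k+7k=8k$ seeds.

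\smallskip
\emph{Rounds (b) in which the prison has no foreign edge.} By Proposition~\ref{pro:cells}(iii), the prison lies in a cell $F$. Since (a) does not apply, every accepted cell currently induces a complete multipartite graph, which is prison-free. So $F$ is not accepted. By Proposition~\ref{pro:cells}(ii), no edge of the prison is frozen, and all eight are deleted. In particular, the algorithm does not abort.

The five vertices do not induce a prison in $G^*$, so $F$ had a missing edge before this round. An edge of $G^*[F]$ is never deleted in a round (a), or in a round of the present kind for another cell. Hence the first missing edge of $F$ was a seed. Therefore at most $8k$ cells $F$ occur in this way.

The $K_4$ of the prison has at least two vertices outside the two largest parts of $F$, and the edge between them is deleted. By Lemma~\ref{lem:accept}, each cell accounts for at most $\binom{8k}{2}$ rounds. So there are $O(k^3)$ rounds of this kind.

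\smallskip
\emph{Rounds (a).} At most $k$ of them delete a foreign edge. For an accepted cell $X$, let $Y(X)$ be the union of the parts of $X$ that contain an end of a seed lying in $X$. Seeds are not frozen, so none of these parts is big. Each seed lies in at most one cell, so Lemma~\ref{lem:big} gives $\sum_X|Y(X)|\le8k\cdot2\cdot6k=96k^2$.

We show by induction that every missing edge of $X$ has both ends in $Y(X)$. This holds for seeds. Any other missing edge $uv$ of $X$ was deleted in a round (a) for $X$ itself, by Proposition~\ref{pro:cells}(ii). At that time some $w\in X^\circ$ was adjacent to neither $u$ nor $v$. Since $u$ and $v$ lie in different parts, we may assume that $w$ is not in the part of $u$. Then $wu$ was already missing, so $w,u\in Y(X)$. Either $wv$ was also missing, or $v$ lies in the part of $w$. In both cases $v\in Y(X)$.

Thus there are at most $k+\binom{96k^2}{2}$ rounds (a).
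\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prison}]
If $G$ is prison-free, there is nothing to do. Otherwise run the algorithm for every $k\le|V(G)|^2$, and return the output closest to $G$. For the deletion problem, consider only outputs that are subgraphs of $G$. Let $G^*$ be an optimal solution and let $k=\OPT$. By Lemmas~\ref{lem:big} and~\ref{lem:greedy}, this run returns a prison-free graph that differs from $G$ in $O(k^4)$ pairs. By Lemma~\ref{lem:big}, it adds only edges of $G^*$, so for the deletion problem it adds no edges.
\end{proof}

\section{Concluding remarks}

We have shown that the conjectured inapproximability fails for the prison, and that it holds for every graph with at least 15 vertices, two edges, and two non-edges. Theorem~\ref{thm:dominant} also covers every smaller graph that has a dominant set or whose complement has one. We have not classified all graphs with 5 to 14 vertices, and the prison and its complement may not be the only exceptions. The star $K_{1,4}$ and the graph $K_{1,3}+K_1$ are natural next cases, since they are too small for Construction~\ref{con:nearstar}.

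Our results say nothing about graphs with exactly one edge or exactly one non-edge. Both constructions use two non-edges and two edges of $H$. With only one non-edge, the constraints become Horn-like, which leads to the connection with \textsc{Min Horn Deletion} found in~\cite{BCKP}. For $h\ge15$, the complete graph minus an edge is now the only $h$-vertex graph whose deletion problem is not known either to have a $\poly(\OPT)$-approximation or to have none unless P${}={}$NP.

\end{document}
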